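\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb{Z}}
\def\theenumi{\roman{enumi}}
\def\labelenumi{(\theenumi)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[Linking numbers, half-gropes and the Arf invariant]{Linking numbers, half-gropes and the Arf invariant of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Schneiderman's theorem that two knots have the same Arf invariant exactly when they cobound half-gropes of every class, and exactly when they cobound an immersed annulus with Whitney towers of every order. The half-gropes are grown one level at a time from a Seifert surface. The Arf invariant is needed only for the first step; the later steps are possible because every homomorphism $\Z^2\to\Z$ has a nontrivial kernel. The Whitney towers are read off at the end, and no Whitney disk is ever modified.
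\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of a characterization of the Arf invariant by two approximations to knot concordance. A \emph{half-grope} is an embedded surface with further surfaces attached, level by level, along half of a symplectic basis. Its \emph{class} is one more than the number of levels. A \emph{Whitney tower} is an immersed surface with layers of Whitney disks, which are counted by its \emph{order}. Symmetric gropes and towers detect deep concordance information \cite{COT}, but Schneiderman \cite{S} showed that class and order see only the Arf invariant:

\begin{thm}\label{main}
Let $k_0$ and $k_1$ be knots in the two ends of $S^3\times I$. Each of the following conditions implies the other two.
\begin{enumerate}
\item The knots have equal Arf invariants.
\item For every $n\geq2$, they form the boundary of a properly embedded half-grope of class $n$.
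\item They form the boundary of a properly immersed annulus which admits a Whitney tower of order $n$ for every $n$.
\end{enumerate}
\end{thm}

We construct a single annulus that serves for all $n$ in (iii), and we deduce (i) from order~2 alone. So it does not matter whether the annulus is allowed to depend on $n$.

The proof in \cite{S} works with Whitney towers. It builds a tower of order~1, transfers intersections between Whitney disks by a move of Yamasaki \cite{Y} to reach order~2, raises the order inductively by twisting and repairing Whitney disks, and converts towers into gropes and gropes into towers. Here the half-gropes are built directly, and the implications run in a cycle $\mathrm{(i)}\Rightarrow\mathrm{(ii)}\Rightarrow\mathrm{(iii)}\Rightarrow\mathrm{(i)}$. Of the steps just listed, only the conversion of gropes into towers remains.

\subsubsection*{Remark}
Conant and Teichner \cite[Proposition~3.8]{CT} characterize the Arf invariant by grope concordance using claspers and finite type invariants. The equivalence of (i) and (iii) can also be extracted from the obstruction theory of \cite{CST}. Neither theory is used here.

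\subsection*{Capped half-gropes}
A standard reduction replaces $S^3\times I$ by the 4--ball. There we carry along some auxiliary disks, called \emph{caps} (Definition~\ref{grope-defi}). The reason that class carries so little information is the following.

\begin{lem}\label{grow}
In $B^4$, every capped half-grope of class $n\geq3$ is contained in a capped half-grope of class $n+1$.
\end{lem}

A curve on the top level can support a new surface as soon as its linking number with the bottom surface is zero, and every handle contains such a curve. This is special to knots: with several bottom surfaces the linking numbers give a homomorphism $\Z^2\to\Z^m$, which may be injective. The choice of curve recalls Cochran's derived links \cite{Co}, and it takes the place of the twist around the order~0 surface in \cite[Lemma~3]{S}. Our first step, from a Seifert surface to class~3, is in the spirit of \cite[Section~8]{COT}.

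The caps are there to produce the Whitney towers.

\begin{lem}\label{surger}
Let $H\subset B^4$ be a capped half-grope of class $n+3$ bounded by a knot. The immersed disk $A$ obtained by surgering its bottom stage along the caps admits a Whitney tower of order $n$.
\end{lem}

This is a weak form of one direction of \cite[Lemma~2]{S}. The idea of its proof is taken from there, and the details are given below. The only results assumed are the elementary moves of \cite{FQ} and the classical descriptions of the Arf invariant.

\subsection*{Outline}
Section~\ref{sec:defs} contains the definitions, the moves, and a procedure for adding a level to a half-grope. Section~\ref{sec:arf} recalls the Arf invariant. Lemmas~\ref{grow} and~\ref{surger} are proved in Sections~\ref{sec:grow} and~\ref{sec:surger}, and Theorem~\ref{main} in Section~\ref{sec:main}. Surfaces are smooth, compact, oriented and in general position.

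\section{Half-gropes and Whitney towers}\label{sec:defs}

Throughout, $X$ is $B^4$ or $S^3\times I$.

\subsection{Membranes}
Let $c$ be an embedded circle in the interior of a surface $S\subset X$. A \emph{membrane} on $c$ is a connected surface $M$, immersed in the interior of $X$, which has boundary $c$ and leaves $S$ in a normal direction. The vectors tangent to $S$ and perpendicular to $c$ give a section of the normal bundle of $M$ over $c$. The obstruction to extending it over $M$ without zeros is the \emph{twisting} $\omega(M)\in\Z$, and $M$ is \emph{framed} if $\omega(M)=0$. We write $M\cdot F$ for the signed number of points in which the interior of $M$ meets a surface $F$.

\subsection{Half-gropes}
A \emph{symplectic basis} for a connected surface of genus $g\geq0$ consists of embedded curves $a_1,b_1,\dots,a_g,b_g$, disjoint except that each $a_i$ crosses $b_i$ once. Its complement is connected.

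\begin{defi}\label{grope-defi}
A (properly embedded) \emph{half-grope of class $2$} is a properly embedded connected surface $F\subset X$, called the \emph{bottom stage} and given \emph{level}~1. To pass from class $n$ to class $n+1$, choose a symplectic basis on each stage of the top level $n-1$, and attach a framed embedded membrane to each $a_i$. These membranes are the stages of level $n$. Their interiors must be disjoint from each other and from all earlier stages.

A \emph{cap} is a framed embedded disk membrane on some $b_i$ whose interior meets the half-grope only in $F$. At the point $a_i\cap b_i$ it is required to leave in the direction opposite to the stage on $a_i$. A half-grope is \emph{capped} if it comes with pairwise disjoint caps on all the $b_i$ of all stages below the top level.
\end{defi}

\subsection{Product neighborhoods}\label{model}
On each stage and cap choose a unit normal field $u$ as follows. Along the boundary of a membrane, $u$ is the section used to define its twisting. Along $a_i$ it points into the attached stage, and along $b_i$ it points away from the cap, if there is one. Such a field exists because the membranes are framed, and because a map to $S^1$ defined on a symplectic basis extends over the surface with constant boundary values.

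Thickening in the direction $u$ gives the standard 3--dimensional neighborhood $N$ of the abstract complex. The remaining normal directions fit together into a field $\tau$, which gives a map $N\times[-1,1]\to X$. Without caps this map is an embedding, so our framing condition is equivalent to the product condition in \cite{S}. With caps it is an embedding except for a plumbing at each point $x$ where the interior of a cap meets $F$. The plumbing identifies the normal disk $\Sigma_x$ of the cap at $x$ with a small disk in $F$, away from the basis curves. Note that $\Sigma_x$ is spanned by the directions $u$ and $\tau$.

\subsection{Whitney towers}
A \emph{Whitney disk} pairs two intersection points of opposite signs between two sheets. It is an immersed disk bounded by two arcs joining the points, one in each sheet. It is \emph{framed} if it has a nowhere zero normal field which is tangent to the first sheet along the first arc and normal to the second sheet along the second.

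\begin{defi}
A properly immersed surface $A$ has \emph{order}~0. An intersection point between surfaces of orders $l$ and $m$ has order $l+m$, and a Whitney disk pairing points of order $m$ has order $m+1$. A \emph{Whitney tower of order $n$} on $A$ is a collection of framed Whitney disks, with disjointly embedded boundaries, pairing all intersection points of order less than $n$.
\end{defi}

\subsection{Modifying membranes}\label{moves}
Let $M$ be a membrane and $F$ the bottom stage of a half-grope. We use the following standard moves \cite[Sections 1.3 and 2.5]{FQ}.

\subsubsection{Twisting}
Adding a local cusp to the interior of $M$ changes $\omega(M)$ by $\pm2$ and creates one self-intersection. A \emph{boundary twist}, supported near a point of $\partial M$, changes $\omega(M)$ by $\pm1$ and creates one intersection with the surface to which $M$ is attached. Both signs are available in each case.

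\subsubsection{Pushing down}
Suppose that $M$ intersects a membrane $Q$, possibly $M$ itself, and that $Q$ is attached to $S$. A finger move of $M$ along an arc in $Q$ leading to $\partial Q$ replaces the intersection point by two points of $M\cap S$ of opposite signs. This changes neither $\omega(M)$ nor $M\cdot F$.

\subsubsection{Tubing}
Suppose that $M$ meets $F$ in two points of opposite signs, joined by an arc in $F$. Remove small disks around these points from $M$ and insert the normal circle bundle of $F$ over the arc. The result is again oriented, and it is framed if $M$ was. Indeed, near the two points a normal field on $M$ can be made tangent to $F$ and perpendicular to the arc, and it then continues along the tube.

\subsection{Adding a level}
The moves combine as follows.

\begin{lem}\label{level}
Let $H\subset B^4$ be a capped half-grope of class $n\geq2$ with bottom stage $F$. Suppose that each top stage has a symplectic basis in which every $a_i$ bounds a framed membrane $M_i$ with $M_i\cdot F=0$. Then $H$ is contained in a capped half-grope of class $n+1$.
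\end{lem}

\begin{proof}
Choose a disk membrane $B_i$ on each $b_i$, leaving opposite to $M_i$ at $a_i\cap b_i$, and frame it by boundary twists. Only the new membranes $M_i$ and $B_i$ will be moved.

Push down all their intersections and self-intersections. Next push them off the caps of $H$, and then off the stages of levels $n-1,n-2,\dots,2$ in turn. The guiding arcs can be chosen to avoid all basis curves and other intersection points, since the complement of a symplectic basis is connected. Each move creates intersections only with a stage that has yet to be treated, or with $F$. At the end the new membranes are framed and disjointly embedded, their interiors meet $H$ and its caps only in $F$, and still $M_i\cdot F=0$. The $B_i$ are the new caps.

Pair the interior intersections of each $M_i$ with $F$ by opposite signs. Join the pairs by disjoint arcs in $F$ which avoid its basis curves and all other intersection points. Tubing along these arcs, with thin tubes, removes the intersections and creates none. The resulting membranes are the stages of level $n$.
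\end{proof}

\section{The Arf invariant}\label{sec:arf}

On a Seifert surface for a knot $K$, let $q(c)=\lk(c,c^+)\bmod2$, where $c^+$ is a parallel of the curve $c$ in the surface. This defines a function on first homology with $q(c+d)=q(c)+q(d)+c\cdot d$, and for any symplectic basis
\[
\Arf(K)=\sum_i q(a_i)q(b_i)\in\Z_2 .
\]
The invariant is additive under connected sum, and is unchanged by mirroring or reversing the knot \cite{Ro}.

\subsection{An even half-basis}\label{even}
If $\Arf(K)=0$, there is a symplectic basis with $q(a_i)=0$ for all $i$. On a handle with $q(a_i)q(b_i)=0$, interchange the two curves if necessary. The other handles, on which $q(a_i)=q(b_i)=1$, are even in number. On two such handles, a handle slide replaces the pairs $(a_1,b_1)$ and $(a_2,b_2)$ by $(a_1+a_2,\,b_1)$ and $(b_1-b_2,\,a_2)$, and $q(a_1+a_2)=q(b_1-b_2)=0$.

\subsection{Matsumoto's formula}\label{matsumoto}
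If $K$ bounds an immersed disk in $B^4$ with a Whitney tower of order~1, then $\Arf(K)$ is the number of intersection points of order~1, modulo~2. This is due to Matsumoto \cite{Ma} and Freedman--Kirby \cite{FK}; see also \cite[Section~10.8]{FQ}. It is the definition of the Arf invariant adopted in \cite{S}.

\section{Proof of Lemma~\ref{grow}}\label{sec:grow}

Let $F$ be the bottom stage and $S$ a top stage. Since $n\geq3$, the interior of $S$ is disjoint from $F$. Linking number with $F$ therefore defines a homomorphism
\[
\lambda\colon H_1(S)\longrightarrow H_1(B^4\smallsetminus F)\cong\Z,
\]
with $\lambda(c)=M\cdot F$ for every membrane $M$ on a curve $c\subset S$.

A regular neighborhood of any symplectic basis for $S$ is a disjoint union of punctured tori $T_i$. The restriction of $\lambda$ to $H_1(T_i)\cong\Z^2$ vanishes on some primitive class. Represent this class by an embedded curve $a_i\subset T_i$, and choose $b_i\subset T_i$ crossing it once. These curves form a new symplectic basis for $S$.

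Choose a membrane $M_i$ on $a_i$ and frame it by boundary twists. Then $M_i\cdot F=\lambda(a_i)=0$. After doing this for every top stage, Lemma~\ref{level} applies.\hfill$\square$

\section{Proof of Lemma~\ref{surger}}\label{sec:surger}

The plan is to surger parallel copies of the stages of level $j+1$ into Whitney disks of order $j$. We work in the model $N\times[-1,1]$ of \ref{model}, with the plumbings undone. Apart from $A$ itself, nothing will be constructed near the disks of $F$ that are identified with the $\Sigma_x$. So all intersections in $B^4$ can be seen in the model, provided the $\Sigma_x$ are regarded as parts of $A$.

Let $S$ be a stage with caps $B_i$. The thickened cap $B_i\times[-\delta,\delta]\subset N$ meets $S$ in an annulus around $b_i$. \emph{Surgery} replaces these annuli by the disks $B_i\times\{\pm\delta\}$, turning $S$ into a disk $S'$. For each plumbing point $x\in B_i$, the disk $S'$ meets $\Sigma_x$ in two points $(x,\pm\delta)$. Their signs are opposite, because the two copies of $B_i$ are oppositely oriented. For $S=F$ we get $A=F'$, and these points are all its double points.

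Suppose that the stages attached to $S$ also have caps, and let $G_i$ be the union of the stages and caps lying above $a_i$. Let $v$ be the field along $G_i$ which equals $u$ near $a_i$, turns to $\tau$ across a collar, and equals $\tau$ elsewhere. Translating $G_i$ by $sv$, for distinct small $s>0$, gives disjoint copies of $G_i$ attached to $S$ along parallels of $a_i$. Take one copy $G_x$ for each plumbing point $x\in B_i$, and let $S_x$ be its lowest stage. Choose disjoint arcs $\gamma_x\subset B_i$ from the points $x$ to the points $\partial S_x\cap b_i$, and put
\[
W_x=\bigl(\gamma_x\times[-\delta,\delta]\bigr)\cup S_x' .
\]
The two pieces lie on opposite sides of $S$, and are glued along the segment of $\partial S_x$ that the surgery removed from $S$. The boundary of $W_x$ consists of the arc $\{x\}\times[-\delta,\delta]\subset\Sigma_x$ and an arc in $S'$. Thus the $W_x$ are disjointly embedded Whitney disks for the pairs $(x,\pm\delta)$. The field $\tau$ is nowhere tangent to $W_x$, is tangent to $\Sigma_x$ along the first arc, and is normal to $S'$ along the second. Hence $W_x$ is framed.

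The only intersections in the interior of $W_x$ are the pairs of intersections with $A$ that come from the caps of $S_x$. Outside a collar, $G_x$ is just $G_i$ moved to a slice $N\times\{s\}$. So the construction can be repeated with $S_x$ in place of $S$, in an arbitrarily small neighborhood of $G_x$, to pair these intersections. Different copies of a cap lie in different slices, so the Whitney arcs in the disks $\Sigma_x$ remain disjoint.

Starting from $S=F$, the $j$th round pairs all intersection points of order $j-1$, using copies of the stages of level $j+1$. A half-grope of class $n+3$ has $n+2$ levels, of which the first $n+1$ are capped. So $n$ rounds can be carried out, and they give a Whitney tower of order $n$ on $A$.\hfill$\square$

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $K$ be the connected sum of $k_1$ with the reversed mirror image of $k_0$, so that (i) says $\Arf(K)=0$. We pass from $S^3\times I$ to $B^4$ as one passes from concordances to slice disks. Given a half-grope or tower from $k_0$ to $k_1$, join the two knots by an arc in the bottom stage or annulus which avoids all basis curves, Whitney arcs and intersection points. Deleting a tubular neighborhood of the arc leaves a 4--ball, containing a half-grope of the same class, or a disk with a tower of the same order, bounded by $K$. Gluing back a trivial strip reverses the process. It therefore suffices to prove the theorem with (ii) and (iii) read as statements about half-gropes and disks bounded by $K$ in $B^4$.

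\subsection*{{\boldmath $\mathrm{(i)}\Rightarrow\mathrm{(ii)}$}}
Take a Seifert surface for $K$ in $S^3=\partial B^4$ with a basis as in \ref{even}. Let $M_i$ be a properly immersed disk in $B^4$ bounded by $a_i$, and let $d_i$ be its signed number of double points. Intersecting $M_i$ with a push-off bounded by $a_i^+$ gives
\[
\omega(M_i)+2d_i=\lk(a_i,a_i^+).
\]
The right side is even, so $M_i$ can be framed by adding cusps.

Attach a collar $S^3\times I$ to $B^4$, and let $F$ be the union of the Seifert surface with $K\times I$. This is a half-grope of class~2, and it misses the interiors of the $M_i$. Lemma~\ref{level} extends it to a capped half-grope of class~3, and Lemma~\ref{grow} then gives every higher class.

\subsection*{{\boldmath $\mathrm{(ii)}\Rightarrow\mathrm{(iii)}$}}
Let $F$ be the bottom stage of a half-grope of class~3 bounded by $K$. The stages of level~2 are framed membranes whose interiors miss $F$, so Lemma~\ref{level} applies to $F$ and gives a capped half-grope $H_3$. Lemma~\ref{grow} gives capped half-gropes $H_3\subset H_4\subset\cdots$ of all classes, which share the bottom stage $F$ and its caps. Up to ambient isotopy, the disk $A$ obtained by surgering $F$ depends only on these data. By Lemma~\ref{surger}, this one disk admits a Whitney tower of every order.

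\subsection*{{\boldmath $\mathrm{(iii)}\Rightarrow\mathrm{(i)}$}}
In a Whitney tower of order~2 the intersection points of order~1 are paired, so their number is even. By \ref{matsumoto}, $\Arf(K)=0$.\hfill$\square$

\begin{thebibliography}{COT}

\bibitem[Co]{Co} T.~D. Cochran, \emph{Geometric invariants of link cobordism}, Comment. Math. Helv. \textbf{60} (1985), 291--311.

\bibitem[COT]{COT} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003), 433--519.

\bibitem[CST]{CST} J.~Conant, R.~Schneiderman and P.~Teichner, \emph{Whitney tower concordance of classical links}, Geom. Topol. \textbf{16} (2012), 1419--1479.

\bibitem[CT]{CT} J.~Conant and P.~Teichner, \emph{Grope cobordism and Feynman diagrams}, Math. Ann. \textbf{328} (2004), 135--171.

\bibitem[FK]{FK} M.~Freedman and R.~Kirby, \emph{A geometric proof of Rochlin's theorem}, Proc. Sympos. Pure Math. \textbf{32}, Part~2 (1978), 85--97.

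\bibitem[FQ]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Ma]{Ma} Y.~Matsumoto, \emph{Secondary intersectional properties of 4-manifolds and Whitney's trick}, Proc. Sympos. Pure Math. \textbf{32}, Part~2 (1978), 99--107.

\bibitem[Ro]{Ro} R.~Robertello, \emph{An invariant of knot cobordism}, Comm. Pure Appl. Math. \textbf{18} (1965), 543--555.

\bibitem[S]{S} R.~Schneiderman, \emph{Simple Whitney towers, half-gropes and the Arf invariant of a knot}, Pacific J. Math. \textbf{222} (2005), 169--184; arXiv:math/0310304.

\bibitem[Y]{Y} M.~Yamasaki, \emph{Whitney's trick for three 2-dimensional homology classes of 4-manifolds}, Proc. Amer. Math. Soc. \textbf{75} (1979), 365--371.

\end{thebibliography}

\end{document}
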